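\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\argmin}{\operatorname*{argmin}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Independent Learning in Markov Games:\\ A Proof by One Backward Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we give a short proof of the main theorem of Yorulmaz, Ayd{\i}n and Ba\c{s}ar on radically uncoupled learning in general-sum Markov games. The theorem says that their layered optimistic mirror descent algorithm has self-play regret $\mathcal O(T^{1-3/(3H+1)})$ against history-dependent deviations. We prove it for the same algorithm and step sizes, with a smaller constant, using a textbook mirror descent lemma and one backward induction. The argument needs no occupancy measures, no weighted regret bound, and no perturbation bound for $Q$-functions across layers. It also recovers the partial-feedback guarantee and the quasi-polynomial guarantee for discounted games.
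\end{abstract}

\section{Introduction}

In multi-agent reinforcement learning, several agents adapt at once to an environment that they control jointly. The usual model is the Markov game \citep{Shapley}. Learning is called \emph{radically uncoupled} when every agent relies on her own feedback alone, without messages or common randomness. If all agents have small regret, their empirical play is an approximate coarse correlated equilibrium (CCE). Small regret is hard to achieve in Markov games, however. Against history-dependent deviations, it cannot be achieved in polynomial time under standard complexity assumptions, even in self-play \citep{FGK}.

\citet{YAB} recently obtained a positive result. They run optimistic online mirror descent (OOMD) at every state, with step sizes that grow geometrically from one layer to the next. Their Theorem~1 shows that $T$ episodes of a horizon-$H$ game yield an $\mathcal O(T^{-3/(3H+1)})$-approximate CCE. For a fixed discount factor, truncation turns this into a quasi-polynomial guarantee.

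Their proof, which is the only one we know of, uses nine lemmas. Building on \citet{Erez}, it writes the regret as a sum of weighted regrets, one for each history. It then carries out two sensitivity analyses over the whole horizon. A forward analysis bounds the drift of the distribution of histories, and a backward analysis bounds the drift of the $Q$-functions. This leads us to ask:
\begin{quote}\centering\emph{Can layered OOMD be analyzed by looking at one state and one move at a time?}\end{quote}

We show that it can. Our contributions are the following.
\begin{enumerate}
\item In Subsection~\ref{sec:full}, we reprove Theorem~1 of \citet{YAB} with a smaller constant (Theorem~\ref{thm:main}). Two observations replace the two sensitivity analyses. First, \emph{the accuracy of the optimistic prediction matters only at the last layer}. Every earlier step size is so small that the trivial bound $H$ on the prediction error suffices, and the last layer is a normal-form game. Second, \emph{a suitable potential obeys the same one-move recursion as the regret}. An induction therefore only has to compare the opponents' mixed actions at a single state in two consecutive episodes. The complete proof is in Appendix~\ref{app:main}. Its only outside ingredient is Pinsker's inequality.

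\item In Subsection~\ref{sec:partial} and Section~\ref{sec:disc}, we derive the partial-feedback and discounted guarantees of \citet{YAB} from the same induction (Theorem~\ref{thm:partial} and Corollary~\ref{cor:disc}).
\end{enumerate}
The algorithms and the rates are due to \citet{YAB}, and our contribution is the analysis. We do not revisit their separate hardness result. Appendix~\ref{app:related} credits the earlier ideas that we use.

\section{Preliminaries and Notations}

\subsection{Notations}
We write $[q]=\{1,\dots,q\}$ and let $\Delta(X)$ be the set of distributions on a finite set $X$. Logarithms are natural. Pinsker's inequality states that $\mathrm{KL}(x\,\|\,y)\ge\frac12\norm{x-y}_1^2$. Since the entries of $x-y$ sum to zero, we also have
\begin{equation}\label{eq:tv}
|\inner{v}{x-y}|\le \tfrac b2\norm{x-y}_1
\qquad\text{for } x,y\in\Delta(X),\ v\in[0,b]^X .
\end{equation}

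\subsection{Finite-horizon Markov games}
A game has $m$ players with finite action sets $A_i$, finite state sets $S_1,\dots,S_{H+1}$, and a fixed initial state $s_1$. Let $A=\prod_iA_i$. When the joint action $\bm a\in A$ is played at $s\in S_h$, $h\in[H]$, player $i$ pays $\ell^i_h(s,\bm a)\in[0,1]$ and the next state is drawn from $P_h(\cdot\mid s,\bm a)\in\Delta(S_{h+1})$. We set
\[
\Lambda_i:=\log(|A_i|+1),\qquad A_{\max}:=\max_i|A_i|,\qquad S:=\textstyle\sum_h|S_h| .
\]

\paragraph{Policies.}
Let $\Hist_h$ be the set of histories $\tau=(s_1,\bm a_1,\dots,\bm a_{h-1},s_h)$. A \emph{general policy} $\mu\in\Pi_i^{\rm gen}$ assigns a distribution $\mu_h(\cdot\mid\tau)\in\Delta(A_i)$ to each $h\in[H]$ and $\tau\in\Hist_h$. It is \emph{Markov} if this distribution depends only on $h$ and $s_h$. Players randomize independently. We write $V^{i,\bm\pi}(s_1)$ for the expected total cost of player $i$ under the profile $\bm\pi$, and $\mu\odot\bm\pi^{-i}$ for the profile in which she switches to $\mu$.

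\paragraph{Repeated interaction.}
In episode $t$ the players use a Markov profile $\bm\pi_t$. Its value functions are given by $V^i_{t,H+1}\equiv0$ and
\[
Q^i_{t,h}(s,a_i)=\E\bigl[\ell^i_h(s,\bm a)+V^i_{t,h+1}(s')\bigr],\qquad
V^i_{t,h}(s)=\inner{Q^i_{t,h}(s,\cdot)}{\pi^i_{t,h}(\cdot\mid s)},
\]
where $\bm a_{-i}\sim\bm\pi^{-i}_{t,h}(\cdot\mid s)$ and $s'\sim P_h(\cdot\mid s,\bm a)$. All these values lie in $[0,H-h+1]$. Under \emph{full feedback}, player $i$ is shown all of her values $Q^i_{t,h}(s,a_i)$ after the episode. Under \emph{partial feedback}, she sees only the visited states and her own actions and costs.

\begin{definition}[Regret and CCE]
The regret of player $i$ is
\[
\Reg^{{\rm gen},i}_T:=\sup_{\mu\in\Pi_i^{\rm gen}}\sum_{t=1}^T\Bigl[V^{i,\bm\pi_t}(s_1)-V^{i,\mu\odot\bm\pi_t^{-i}}(s_1)\Bigr].
\]
The uniform mixture $\widehat\Pi_T$ of $\bm\pi_1,\dots,\bm\pi_T$ is an $\varepsilon$-approximate CCE if no player can lower her expected cost by more than $\varepsilon$ by committing to a general policy. This is the same as $\Reg^{{\rm gen},i}_T\le\varepsilon T$ for all $i$.
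\end{definition}

\section{Algorithm and Results for Episodic Markov Games}

\subsection{Full feedback}\label{sec:full}
Algorithm~\ref{alg:main} uses the Bregman divergence of the smoothed entropy,
\[
D_i(x,y):=\sum_{a\in A_i}(x(a)+\lambda_i)\log\frac{x(a)+\lambda_i}{y(a)+\lambda_i},
\qquad \lambda_i:=\frac1{|A_i|}.
\]
We denote the uniform distribution on $A_i$ by $\bar x^i$.

\begin{algorithm}[H]
\caption{Layered OOMD \citep{YAB}, as run by player $i$}\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} number of episodes $T$, base step size $\eta_0>0$.
\State For all $h\in[H]$ and $s\in S_h$, set $\eta_h=\eta_0T^{-\frac{3(H-h)+1}{3H+1}}$, $\widetilde x^{i,s}_{0,h}=\bar x^i$, and $Q^i_{0,h}(s,\cdot)=0$.
\For{$t=1,\dots,T$}
\State For all $h,s$: $x^{i,s}_{t,h}=\argmin_{x\in\Delta(A_i)}\bigl\{\eta_h\inner{Q^i_{t-1,h}(s,\cdot)}{x}+D_i(x,\widetilde x^{i,s}_{t-1,h})\bigr\}$.
\State Play $\pi^i_{t,h}(\cdot\mid s)=x^{i,s}_{t,h}$ and observe the values $Q^i_{t,h}$.
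\State For all $h,s$: $\widetilde x^{i,s}_{t,h}=\argmin_{x\in\Delta(A_i)}\bigl\{\eta_h\inner{Q^i_{t,h}(s,\cdot)}{x}+D_i(x,\widetilde x^{i,s}_{t-1,h})\bigr\}$.
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $T\ge1$ and $\eta_0>0$, and let every player run Algorithm~\ref{alg:main}. Then, for each $i\in[m]$,
\[
\Reg^{{\rm gen},i}_T\le C_i\,T^{1-\frac3{3H+1}},
\qquad
C_i:=\frac{2H\Lambda_i}{\eta_0}+3mH^3\Lambda_i+\eta_0H^3+3\eta_0^3m^2 .
\]
In particular, $\widehat\Pi_T$ is an $\varepsilon$-approximate CCE whenever $T\ge(\max_iC_i/\varepsilon)^{(3H+1)/3}$.
\end{theorem}

Theorem~1 of \citet{YAB} draws this conclusion for $T=\lceil(C^{\rm SE}_*/\varepsilon)^{(3H+1)/3}\rceil$, where
\[
C^{\rm SE}_*=\max_{i}\Bigl\{\frac{2H\Lambda_i}{\eta_0}+12mH^3\Lambda_i+\eta_0H^3+144\eta_0^3m^2H^7\Bigr\}.
\]
Since $C_i\le C^{\rm SE}_*$ term by term, Theorem~\ref{thm:main} implies their statement.

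\begin{proof}[Proof Outline]
Let $r=T^{-3/(3H+1)}$ be the target rate, which is also the ratio $\eta_h/\eta_{h+1}$. We show by backward induction that, from every history, the gain of a deviation in episode $t$ is at most $\Phi_{t-1}-\Phi_t+\mathcal O(r)$. Here $\Phi_t$ is a nonnegative potential of size $\mathcal O(1/\eta_h)$ at layer $h$.

At the last layer, the prediction error is $\mathcal O(\eta_H)$ and costs $\mathcal O(\eta_H^3)=\mathcal O(r)$. At an earlier layer, the prediction error costs at most $\eta_hH^2=\mathcal O(r)$. There we must also average the next layer's potential over the opponents' actions. Their distribution moves by $\mathcal O(\eta_h)$ per episode, which costs $\mathcal O(\eta_h/\eta_{h+1})=\mathcal O(r)$. Summing over episodes at the root gives $\mathcal O(1/\eta_1+Tr)=\mathcal O(Tr)$. Appendix~\ref{app:main} gives the details.
\end{proof}

\subsection{Partial feedback}\label{sec:partial}
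For $\zeta\in(0,1]$, let $\Delta_i^\zeta:=\{x\in\Delta(A_i):x(a)\ge\zeta/|A_i|\text{ for all }a\}$.

\begin{definition}[Reachability]
A game is $(\kappa,\zeta)$-reachable if each state of $S_1,\dots,S_H$ is visited with probability at least $\kappa$ under every Markov profile whose mixed actions lie in the sets $\Delta_i^\zeta$.
\end{definition}

The \emph{blocked} algorithm of \citet{YAB} is Algorithm~\ref{alg:main} with three changes. It runs for $K$ rounds in place of $T$, and round $k$ repeats the profile $\bm\pi_k$ for $B$ episodes. It minimizes over $\Delta_i^\zeta$. It replaces $Q^i_{k,h}(s,a_i)$ by an estimate $\widehat Q^i_{k,h}(s,a_i)$. This estimate is player $i$'s total cost from layer $h$ onward, averaged over the episodes of round $k$ in which she played $a_i$ at $s$. It is $0$ if there are no such episodes.

\begin{theorem}\label{thm:partial}
Fix $\varepsilon,\delta\in(0,1]$ and an integer $K\ge(4\max_i\widetilde C_i/\varepsilon)^{(3H+1)/3}$, where $\widetilde C_i:=C_i+2\eta_0^3m^2$. Set
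\begin{gather*}
\zeta=\frac{\varepsilon}{8H^2},\qquad
\xi=\min\Bigl\{\frac{\varepsilon}{8H},\sqrt{\frac{\varepsilon}{32\eta_0H}}\Bigr\},\qquad
w=\log\frac{4KmA_{\max}S}{\delta},\\
n=\Bigl\lceil\frac{H^2w}{2\xi^2}\Bigr\rceil,\qquad
B=\Bigl\lceil\frac{8A_{\max}(n+w)}{\kappa\zeta}\Bigr\rceil .
\end{gather*}
Suppose that the game is $(\kappa,\zeta)$-reachable and every player runs the blocked algorithm. Then, with probability at least $1-\delta$, we have $\Reg^{{\rm gen},i}_{KB}\le\varepsilon KB$ for all $i$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:partial}.
\end{proof}
These are the parameters of Theorem~2 of \citet{YAB}, except that $\widetilde C_i$ is smaller than their constant.

\section{Approximate Equilibria of Discounted Markov Games}\label{sec:disc}

Now let the horizon be $\bar H\in\mathbb N_+\cup\{\infty\}$, and let player $i$ minimize $\E\sum_{h=1}^{\bar H}\gamma^{h-1}\ell^i_h(s_h,\bm a_h)$ for some $\gamma\in(0,1)$. Regret and CCE are defined as before with this objective. Given $\varepsilon\in(0,1]$, set
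\[
L:=\min\Bigl\{\bar H,\ \Bigl\lceil\frac{\log(2/((1-\gamma)\varepsilon))}{\log(1/\gamma)}\Bigr\rceil\Bigr\}.
\]
Let $G^{[L]}$ be the horizon-$L$ game with the same transitions and with costs $\gamma^{h-1}\ell^i_h\in[0,1]$.

\begin{corollary}\label{cor:disc}
Run Algorithm~\ref{alg:main} on $G^{[L]}$ with the number of episodes that Theorem~\ref{thm:main} requires for accuracy $\varepsilon/2$. Extend each profile by uniform play after layer $L$. The uniform mixture of the extended profiles is an $\varepsilon$-approximate CCE of the discounted game. For fixed $\gamma$ and $\eta_0$, the number of episodes is at most $(2m\log(A_{\max}+2)/\varepsilon)^{\mathcal O(L)}$, and $L=\mathcal O(\log(2/\varepsilon))$.

If $G^{[L]}$ satisfies the reachability hypothesis of Theorem~\ref{thm:partial} at accuracy $\varepsilon/2$, the blocked algorithm with the parameters of that theorem likewise yields an $\varepsilon$-approximate CCE with probability at least $1-\delta$.
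\end{corollary}

\begin{proof}
By the choice of $L$, the layers after $L$ contribute an amount in $[0,\varepsilon/2]$ to the discounted cost under any profile. The first $L$ decision rules of a deviation form a deviation in $G^{[L]}$. Hence the average regret exceeds the average regret in $G^{[L]}$ by at most $\varepsilon/2$, and Theorems~\ref{thm:main} and~\ref{thm:partial} bound the latter by $\varepsilon/2$. The episode count follows from $C_i=\mathcal O(m^2L^3\Lambda_i)$.
\end{proof}

\section{Conclusion}
We have derived the regret bound of layered OOMD from a single inequality, proved by induction over the layers. The proof separates the roles of the algorithm's ingredients. Smoothing keeps the potential bounded, the ratio of consecutive step sizes pays for passing from one layer to the next, and optimism is used only at the last layer. Whether the exponent $3/(3H+1)$ is optimal for radically uncoupled learning is not settled here.

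\appendix

\section{Related Work}\label{app:related}

In normal-form games, OOMD and its one-step regret inequality go back to \citet{Chiang} and \citet{RS}, and rest on the three-point identity of \citet{CT}. Lemma~\ref{lem:local} is this standard material, which we prove for completeness. \citet{SALS} obtained $T^{1/4}$ regret by noting that slowly moving opponents generate predictable losses. The base case of our induction is their argument.

In Markov games, \citet{Erez} observed that mirror descent with a bounded divergence tolerates slowly varying weights. \citet{YAB} made the weights vary slowly enough through their layered step sizes. Our potential exploits the same mechanism: if it is unrolled, it becomes an occupancy-weighted sum of divergences. The difference is that we never need to unroll it, and that we do not estimate the variation of the $Q$-functions before the last layer. \citet{DL} study a different equilibrium notion, in which a deviator changes only her current action.

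In extensive-form games, splitting regret into a local term and the regret of the subtrees is the basis of counterfactual regret minimization \citep{CFR}. Our recursion \eqref{eq:gain} is a splitting of this kind, and is the one-step form of the performance difference lemma \citep{KL}. \citet{FKBS} use induction over the tree with stable optimistic learners whose step sizes depend on depth. They have a separate learner at each decision point, and deeper learners are more stable. Here one learner serves all histories that end in a given state, and deeper learners are less stable. Finally, our potential \eqref{eq:phi} has the form of a dilated Bregman divergence \citep{Hoda,FKS}, with the opponents' current policies included in the weights.

\section{Convergence Analysis of Algorithm~\ref{alg:main}}\label{app:main}

\subsection{OOMD at a single state}

Fix a player $i$ and write $D=D_i$ and $\lambda=\lambda_i$. For all $x,y\in\Delta(A_i)$,
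\begin{equation}\label{eq:D}
\tfrac14\norm{x-y}_1^2\le D(x,y)\le2\Lambda_i .
\end{equation}
The lower bound is Pinsker's inequality, because $D(x,y)=2\,\mathrm{KL}\bigl(\frac{x+\bar x^i}2\,\big\|\,\frac{y+\bar x^i}2\bigr)$. For the upper bound, each ratio in the definition of $D$ is at most $|A_i|+1$, and the weights $x(a)+\lambda$ sum to $2$.

\begin{lemma}\label{lem:local}
Let $X\subseteq\Delta(A_i)$ be closed and convex, $\widetilde x_0\in X$, $\eta>0$, and $q_0,\dots,q_T\in[0,b]^{A_i}$. For $t\in[T]$, let $x_t$ and $\widetilde x_t$ minimize $\eta\inner{q}{x}+D(x,\widetilde x_{t-1})$ over $x\in X$, with $q=q_{t-1}$ and $q=q_t$, respectively. Then, for $2\le t\le T$ and $u\in X$,
\begin{align}
\norm{x_t-x_{t-1}}_1&\le3\eta b,\label{eq:move}\\
\inner{q_t}{x_t-u}&\le\frac{D(u,\widetilde x_{t-1})-D(u,\widetilde x_t)}{\eta}+\eta\norm{q_t-q_{t-1}}_\infty^2 .\label{eq:local}
\end{align}
\end{lemma}

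\begin{proof}
If $p$ minimizes $\eta\inner qx+D(x,y)$ over $X$, first-order optimality gives, for all $z\in X$,
\begin{equation}\label{eq:three}
\eta\inner{q}{p-z}\le\sum_a(z(a)-p(a))\log\frac{p(a)+\lambda}{y(a)+\lambda}=D(z,y)-D(z,p)-D(p,y).
\end{equation}
Take $z=y$. By \eqref{eq:D} and \eqref{eq:tv}, $\frac12\norm{p-y}_1^2\le\eta\inner q{y-p}\le\frac{\eta b}2\norm{p-y}_1$, so $\norm{p-y}_1\le\eta b$. Applying this to the three consecutive pairs in the list $x_{t-1},\widetilde x_{t-2},\widetilde x_{t-1},x_t$ proves \eqref{eq:move}.

Two more uses of \eqref{eq:three}, followed by $\alpha\beta\le\alpha^2+\beta^2/4$ and \eqref{eq:D}, give
\begin{align*}
\eta\inner{q_t}{\widetilde x_t-u}&\le D(u,\widetilde x_{t-1})-D(u,\widetilde x_t)-D(\widetilde x_t,\widetilde x_{t-1}),\\
\eta\inner{q_{t-1}}{x_t-\widetilde x_t}&\le D(\widetilde x_t,\widetilde x_{t-1})-D(\widetilde x_t,x_t),\\
\eta\inner{q_t-q_{t-1}}{x_t-\widetilde x_t}&\le\eta^2\norm{q_t-q_{t-1}}_\infty^2+D(\widetilde x_t,x_t).
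\end{align*}
Adding these three lines and dividing by $\eta$ proves \eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:proof}

Fix a player $i$ and a deviation $\mu\in\Pi_i^{\rm gen}$. Put $r:=T^{-3/(3H+1)}\in[1/T,1]$. The step sizes satisfy
\[
1/\eta_1=Tr/\eta_0,\qquad \eta_H^3=\eta_0^3r,\qquad \eta_h=r\eta_{h+1}\le\eta_0r\quad(h<H).
\]

\paragraph{One move.}
For a history $\tau\in\Hist_h$ that ends in state $s$, abbreviate
\[
u=\mu_h(\cdot\mid\tau),\qquad x_t=x^{i,s}_{t,h},\qquad\widetilde x_t=\widetilde x^{i,s}_{t,h},\qquad q_t=Q^i_{t,h}(s,\cdot).
\]
Let $\E_t$ denote expectation over one move from $\tau$ to $\tau'=(\tau,\bm a,s')$, with $a_i\sim u$, $\bm a_{-i}\sim\bm\pi^{-i}_{t,h}(\cdot\mid s)$, and $s'\sim P_h(\cdot\mid s,\bm a)$. Only the opponents' mixed actions at $s$ depend on $t$. Change these one at a time and apply \eqref{eq:tv} and \eqref{eq:move} to each. For any $u$, any $t\ge2$, and any function $f(\tau')$ with values in $[0,b]$, this gives
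\begin{equation}\label{eq:drift}
|\E_tf-\E_{t-1}f|\le\tfrac32m(H-h+1)\,\eta_h\,b .
\end{equation}

\paragraph{The gain and the potential.}
Let $W_t(\tau)$ be the expected remaining cost of player $i$ from $\tau$ under $\mu\odot\bm\pi_t^{-i}$, and let $g_t(\tau):=V^i_{t,h}(s)-W_t(\tau)$ be her gain from deviating. We have $V^i_{t,h}(s)=\inner{q_t}{x_t}$, $\inner{q_t}{u}=\E_t[\ell^i_h+V^i_{t,h+1}(s')]$, and $W_t(\tau)=\E_t[\ell^i_h+W_t(\tau')]$. Hence
\begin{equation}\label{eq:gain}
g_t(\tau)=\inner{q_t}{x_t-u}+\E_t\,g_t(\tau'),\qquad g_t\equiv0\text{ on }\Hist_{H+1}.
\end{equation}
For $t\in[T]$, define the potential by the same recursion with a different first term:
\begin{equation}\label{eq:phi}
\Phi_t(\tau):=\frac{D(u,\widetilde x_t)}{\eta_h}+\E_t\,\Phi_t(\tau'),\qquad\Phi_t\equiv0\text{ on }\Hist_{H+1}.
\end{equation}
Since the step sizes are nondecreasing in $h$, \eqref{eq:D} gives $0\le\Phi_t\le2H\Lambda_i/\eta_h$ on $\Hist_h$.

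\paragraph{The induction.}
We claim that, for all $h\in[H]$, $\tau\in\Hist_h$, and $2\le t\le T$,
\begin{equation}\label{eq:claim}
g_t(\tau)\le\Phi_{t-1}(\tau)-\Phi_t(\tau)+e_h,
\qquad
e_h:=r\bigl[3\eta_0^3m^2+(H-h)(\eta_0H^2+3mH^2\Lambda_i)\bigr].
\end{equation}
For $h=H$, each entry of $q_t$ is the expectation of the fixed function $\ell^i_H\in[0,1]$. So \eqref{eq:drift}, with a point mass in place of $u$, gives $\norm{q_t-q_{t-1}}_\infty\le\frac32m\eta_H$. The last term of \eqref{eq:local} is therefore at most $\frac94m^2\eta_H^3\le e_H$, which proves \eqref{eq:claim} at layer $H$.

For $h<H$, we use only the trivial bound $\norm{q_t-q_{t-1}}_\infty\le H$. By \eqref{eq:gain}, \eqref{eq:local}, and the claim at layer $h+1$,
\begin{align*}
g_t(\tau)&\le\frac{D(u,\widetilde x_{t-1})-D(u,\widetilde x_t)}{\eta_h}+\eta_hH^2+\E_t\bigl[\Phi_{t-1}(\tau')-\Phi_t(\tau')\bigr]+e_{h+1}\\
&=\Phi_{t-1}(\tau)-\Phi_t(\tau)+\eta_hH^2+(\E_t-\E_{t-1})\,\Phi_{t-1}(\tau')+e_{h+1}.
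\end{align*}
Here $\eta_hH^2\le\eta_0H^2r$. By \eqref{eq:drift}, the term after it is at most $\frac32mH\eta_h\cdot2H\Lambda_i/\eta_{h+1}=3mH^2\Lambda_ir$. These two bounds add up to $e_h-e_{h+1}$, which completes the induction.

\paragraph{Summing over episodes.}
Sum \eqref{eq:claim} at $\tau=s_1$ over $t\ge2$. For the first episode, use $g_1(s_1)\le H\le3mH^2\Lambda_i\,Tr$, which holds because $3\log2\ge1$ and $Tr\ge1$. We obtain
\[
\sum_{t=1}^Tg_t(s_1)\le3mH^2\Lambda_i\,Tr+\frac{2H\Lambda_i}{\eta_1}+Te_1\le C_i\,Tr .
\]
The left side is the regret against $\mu$, and $\mu$ was arbitrary.\qed

\section{Convergence Analysis of the Blocked Algorithm}\label{app:partial}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
We first show, by the same concentration argument as \citet{YAB}, that all estimates are accurate. Fix $(k,i,h,s,a_i)$ and condition on the rounds before $k$. The $B$ episodes of round $k$ are independent, and each visits $(s,a_i)$ with probability at least $p=\kappa\zeta/A_{\max}$. Since $Bp\ge8(n+w)$, Chernoff's bound shows that there are fewer than $n$ visits with probability at most $e^{-Bp/8}\le e^{-w}$. Given which episodes visit $(s,a_i)$, their costs from layer $h$ onward are independent, lie in $[0,H]$, and have mean $Q^i_{k,h}(s,a_i)$. If there are at least $n$ of them, Hoeffding's inequality shows that the estimation error exceeds $\xi$ with probability at most $2e^{-2n\xi^2/H^2}\le2e^{-w}$. There are at most $KmA_{\max}S$ tuples. So, with probability at least $1-\delta$, every error is at most $\xi$.

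On this event, we run the induction of Appendix~\ref{app:proof} with $K$ in place of $T$. Put $\widehat q_k=\widehat Q^i_{k,h}(s,\cdot)$ and $u^\zeta=(1-\zeta)u+\zeta\bar x^i\in\Delta_i^\zeta$. Keep the definitions of $q_k$, $g_k$, and $\E_k$, and use $D(u^\zeta,\widetilde x_k)$ in \eqref{eq:phi}. All estimates at layer $h$ lie in $[0,H-h+1]$. Thus Lemma~\ref{lem:local} applies to $\widehat q_k$ with $X=\Delta_i^\zeta$, and \eqref{eq:drift} still holds.

Only two estimates change. First, at every layer we apply \eqref{eq:local} after writing
\[
\inner{q_k}{x_k-u}\le\inner{\widehat q_k}{x_k-u^\zeta}+2\xi+\zeta H .
\]
Second, at layer $H$ we now have
\[
\eta_H\norm{\widehat q_k-\widehat q_{k-1}}_\infty^2\le\eta_H\bigl(\tfrac32m\eta_H+2\xi\bigr)^2\le5\eta_0^3m^2r+8\eta_0\xi^2 .
\]
Hence \eqref{eq:claim} holds with $e_h$ increased by $2\eta_0^3m^2r+8\eta_0\xi^2+(H-h+1)(2\xi+\zeta H)$. Each profile is played $B$ times, so summing as before gives
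\[
\frac{\Reg^{{\rm gen},i}_{KB}}{KB}\le\widetilde C_i\,K^{-3/(3H+1)}+8\eta_0\xi^2+2H\xi+\zeta H^2 .
\]
By the choice of $K$, $\xi$, and $\zeta$, each of the four terms is at most $\varepsilon/4$.
\end{proof}

\end{document}
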